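# Adaptive closed-form estimation of spatial autoregressions on general networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Newton step is shown to estimate a spatial autoregression as precisely, asymptotically, as if the shape of the error density were known. The density need only have four moments and finite Fisher information for location and scale. The network may be sparse or dense, so the diverging number of neighbours required by earlier adaptive theory is unnecessary. The result covers models of slowly increasing dimension and, in fixed dimension, networks in which single units influence a fixed fraction of the sample. For the first-order model with nonnegative row-normalized weights, a spectral inequality shows that global identification is automatic, uniformly over all networks. This yields a data-driven efficient estimate without instruments or bounds on column sums. The Newton step can be computed from a few sparse linear systems with no loss of efficiency.

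**Keywords:** Spatial autoregression, adaptive estimation, efficiency, dominant units, networks

**JEL Classification:** C14, C21, C31

## 1 Introduction

The spatial autoregressive (SAR) model of Cliff and Ord (1973) explains each unit's outcome by the outcomes of the units to which it is linked. With $n\times n$ weight matrices $W_1,\ldots,W_p$ and an $n\times k$ regressor matrix $X$, it reads

$$
y=\sum_{j=1}^p\lambda_{0j}W_jy+X\beta_0+\mu_0\mathbf 1+\sigma_0\varepsilon. \tag{1.1}
$$

Here $\mathbf 1$ is a vector of ones, and the $\varepsilon_i$ are iid with mean zero, unit variance and unknown density $f$. The parameter of interest is $\theta=(\lambda',\beta')'$. This paper asks whether ignorance of $f$ must reduce the precision with which $\theta$ is estimated, and shows that it need not.

Instrumental variables (IV) estimates of (1.1) were studied by Kelejian and Prucha (1998), and the Gaussian pseudo maximum likelihood estimate (PMLE) by Lee (2004). Gupta and Robinson (2015, 2018) let $p$ and $k$ grow with $n$. Gupta (2023) showed that, in such large models, a Newton step from an IV or least squares estimate reproduces the PMLE in closed form. The resulting efficiency is tied to Gaussian errors. For other errors the PMLE can be improved by optimal linear and quadratic moments (Liu, Lee and Bollinger, 2010) or by a non-Gaussian pseudo likelihood (Jin and Wang, 2024), but neither device is efficient at every $f$.

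An estimate that is as good as one using the true $f$ is called adaptive; see Stone (1975) and Bickel (1982). Robinson (2010) constructed adaptive estimates for $p=1$, and Lee and Robinson (2020) treated models without regressors. Both require the weights to be uniformly $O(1/h_n)$ with $h_n\to\infty$. This excludes contiguity matrices, nearest-neighbour matrices and friendship networks with bounded degrees. The closest recent work is Debarsy, Verardi and Vermandele (2024), who use local asymptotic normality and residual ranks and signs. They assume a strongly unimodal density, which excludes Student and multimodal errors.

A second restriction in most of this literature is that the column sums of the weight matrices be bounded. Pesaran and Yang (2021) and Lee, Yang and Yu (2023) relax it for Gaussian and moment-based estimates, the latter allowing column sums of order $n^{\alpha}$ with $\alpha<1$. At order $n$ the information can remain random in the limit, so that local asymptotic normality fails.

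We obtain four results.

1. The likelihood has a quadratic expansion when no observation has appreciable leverage and a spectral radius is small (Theorem 3.1). No smoothness of $f$ beyond finite information is needed.
2. One Newton step with an estimated score is adaptive (Theorem 3.2). Under a condition that covers the designs just mentioned, its $t$-ratios are asymptotically standard normal, and it is locally asymptotically minimax among all estimates, including those that use $f$.
3. For $p=1$ and nonnegative row-normalized weights, it suffices that the information about $\lambda$ diverges and that the spatial lag is not asymptotically collinear with the regressors (Theorem 3.3). The existence of a suitable initial estimate is then proved rather than assumed.
4. Random trace estimates can replace all matrix inversions in the Newton step (Theorem 4.1).

In a sparse network the score for $\lambda$ is not orthogonal to perturbations of $f$, which appears to rule out adaptation. We show that the error from estimating $f$ nevertheless moves only the estimates of $\mu$ and $\sigma$. Scale plays a similar role in time series; see Gassiat (1993) and Drost, Klaassen and Werker (1997), and Jeganathan (1995) for random information. A network has neither stationarity nor a time ordering, and we use a variance inequality in their place.

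Homoskedasticity and the presence of an intercept are maintained throughout. For general $p>1$ we take an initial estimate as given, and we do not claim that the permitted growth of $p+k$ is best possible. All results are asymptotic.

All quantities other than $f$ may depend on $n$ unless stated otherwise. For a matrix $B$, we write $\|B\|$, $\|B\|_F$ and $\|B\|_R$ for the spectral, Frobenius and maximum absolute row sum norms. Its spectral radius is $\operatorname{spr}(B)$, and $B^o$ is $B$ with its diagonal set to zero. The smallest eigenvalue of a symmetric matrix is $\underline\eta(\cdot)$. Generic positive constants are $C$ and $c_0$. Statistics that are undefined on an event of vanishing probability are defined arbitrarily there.

## 2 Approximations to the infeasible MLE

We use a linear parameterization like that of Olsen (1978). Let $d=p+k+2$ and

$$
Z=(y,-W_1y,\ldots,-W_py,-X,-\mathbf 1),\qquad \gamma=\sigma^{-1}(1,\theta',\mu)',\qquad A(\gamma)=\gamma_1I_n-\sum_{j=1}^p\gamma_{j+1}W_j .
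$$

Then $Z\gamma_0=\varepsilon$. With $z_i'$ the $i$-th row of $Z$, the log likelihood is

$$
\log|\det A(\gamma)|+\sum_{i=1}^n\log f(z_i'\gamma). \tag{2.1}
$$

The map $\theta(\gamma)=(\gamma_2,\ldots,\gamma_{d-1})'/\gamma_1$ recovers $\theta$, and its derivative at $\gamma_0$ is $D=\sigma_0(-\theta_0,I_{p+k},0)$. The log determinant has gradient $t(\gamma)$ and Hessian $-P(\gamma)$, where, for $a,h\in\mathbb R^d$,

$$
a't(\gamma)=\operatorname{tr}\{A(a)A(\gamma)^{-1}\},\qquad a'P(\gamma)h=\operatorname{tr}\{A(a)A(\gamma)^{-1}A(h)A(\gamma)^{-1}\}. \tag{2.2}
$$

We omit the argument when it is $\gamma_0$.

Let $\tilde\theta$ be an initial estimate. Let $\tilde\mu$ and $\tilde\sigma^2$ be the sample mean and variance, with divisor $n$, of the elements of $y-\sum_j\tilde\lambda_jW_jy-X\tilde\beta$. These define $\tilde\gamma$, $\tilde D=\tilde\sigma(-\tilde\theta,I_{p+k},0)$ and standardized residuals $e=Z\tilde\gamma$.

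We estimate the score $\psi=-f'/f$ by splines, using integration by parts as in Cox (1985) and Chen and Bickel (2006). Let $\mathsf b$ be the cardinal cubic B-spline supported on $[-2,2]$. For an integer $L\ge1$, let $b(x)$ have elements $\mathsf b(Lx-j)$, $|j|\le L^2$, and derivative $\dot b(x)$. Put

$$
\hat\alpha=\Big\{\frac1n\sum_i(1+e_i^2)b(e_i)b(e_i)'+L^{-2}I\Big\}^{-1}\frac1n\sum_i\big\{(1+e_i^2)\dot b(e_i)+2e_ib(e_i)\big\},
$$

$$
\hat\psi(x)=\hat\alpha'b(x)-\frac1n\sum_i\hat\alpha'b(e_i)+x\Big\{1-\frac1n\sum_ie_i\,\hat\alpha'b(e_i)\Big\}. \tag{2.3}
$$

The Newton step for (2.1), with $\hat\psi$ in place of $\psi$, is

$$
\hat\gamma=\tilde\gamma+\tilde H^{-1}\Big\{t(\tilde\gamma)-\sum_i\hat\psi(e_i)z_i\Big\},\qquad \tilde H=P(\tilde\gamma)+\sum_i\hat\psi'(e_i)z_iz_i'. \tag{2.4}
$$

Our estimate is $\hat\theta=\theta(\hat\gamma)$, with covariance estimate $\hat V=\tilde D\tilde H^{-1}\tilde D'$. No sample splitting or discretization is involved.

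## 3 Asymptotic properties

### 3.1 General weight matrices

Write $S(\lambda)=I_n-\sum_j\lambda_jW_j$, $S=S(\lambda_0)$ and $\Gamma=\mathbb EZ'Z$.

**Assumption 1.** The $\varepsilon_i$ are iid with mean zero, unit variance and finite fourth moment. Their density $f$ is absolutely continuous, and $\int(1+x^2)\psi^2f<\infty$.

**Assumption 2.** $X$ and the $W_j$ are nonstochastic, and each $W_j$ has zero diagonal. $S$ and $\Gamma$ are nonsingular, and $\|S\|_F^2=O(n)$.

For $h\in\mathbb R^d$ we have

$$
Zh=G_h\varepsilon+m_h,\qquad G_h=A(h)A(\gamma_0)^{-1},\qquad m_h=\mathbb EZh,
$$

so that $\|h\|_\Gamma^2:=h'\Gamma h=\|G_h\|_F^2+\|m_h\|^2$. The design enters our conditions through

$$
\ell=\max_i\mathbb E\,z_i'\Gamma^{-1}z_i,\qquad \rho=\sup_{\|h\|_\Gamma=1}\operatorname{spr}(G_h),\qquad \kappa=\sup_{\|h\|_\Gamma=1}\|G_h\|.
$$

The first is the largest leverage. Always $\ell\ge d/n$ and $\rho\le\kappa\le1$. A dominant unit can keep $\kappa$ away from zero while $\ell$ and $\rho$ vanish.

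Define $g_{ij}\in\mathbb R^d$ by $g_{ij}'h=(G_h)_{ij}$. Then $w_i=z_i-g_{ii}\varepsilon_i$ is independent of $\varepsilon_i$. Let $\mathcal J$ be the covariance matrix of the mean-zero pair $(\psi(\varepsilon_1),\varepsilon_1\psi(\varepsilon_1)-1)$. It is nonsingular, because a linear relation would make $(a_0+a_1x)f(x)$ constant. Its first diagonal element $J$ satisfies $J\ge1$, with equality only for Gaussian $f$. The score and the conditional information are

$$
\Delta=t-\sum_i\psi(\varepsilon_i)z_i,\qquad \mathcal H=\sum_{i\ne j}g_{ij}g_{ji}'+\sum_i(w_i,g_{ii})\,\mathcal J\,(w_i,g_{ii})'. \tag{3.1}
$$

The matrix $\mathcal I=\mathbb E\mathcal H=\mathbb E\Delta\Delta'$ is the Fisher information for $\gamma$ when $f$ is known. Let $\mathbb P_h$ be the law of $y$ at $\gamma_0+h$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold, and let $\ell+\rho\to0$. For any nonstochastic sequence $h$ with $\|h\|_\Gamma=O(1)$, the laws $\mathbb P_h$ and $\mathbb P_0$ are mutually contiguous, and*

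$$
\log\frac{d\mathbb P_h}{d\mathbb P_0}=h'\Delta-\tfrac12h'\mathcal Hh+o_p(1).
$$

The maximizer of this quadratic corresponds to the infeasible estimate $\theta_0+D\mathcal H^{-1}\Delta$. This is our benchmark. It uses $f$ but treats $\mu$ and $\sigma$ as unknown, just as the Gaussian MLE does.

**Assumption 3.** For a nonstochastic $r\ge d^{1/2}$, we have $(\tilde\theta-\theta_0)'(D\Gamma^{-1}D')^{-1}(\tilde\theta-\theta_0)=O_p(r^2)$.

**Assumption 4.** $L\to\infty$ and $L^m\delta\to0$ for every fixed $m$, where either

- (a) $d$ is fixed and $\delta=r^2d^{1/2}(\ell^{1/2}+\rho)$, or
- (b) $d$ may diverge and $\delta=r^2d^{1/2}(\ell^{1/2}+\kappa)$.

**Assumption 5.** $\lim_{x\downarrow0}\limsup_n\mathbb P_0\{\underline\eta(\Gamma^{-1/2}\mathcal H\Gamma^{-1/2})<x\}=0$.

A suitable $L$ exists whenever $\delta\to0$, and $L=\lceil\log n\rceil$ works if $\delta$ decays like a power of $n$. Assumption 5 says that the benchmark is not degenerate. In case (b) it is equivalent to $\mathcal I\ge c_0\Gamma$ for large $n$, by Lemma B.2(iii). It then holds automatically for non-Gaussian $f$, since (3.1) gives $\mathcal I\ge\min\{J-1,\underline\eta(\mathcal J)\}\Gamma$.

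Fix any sequence of nonzero vectors $c\in\mathbb R^{p+k}$, and put

$$
v^2=c'D\mathcal H^{-1}D'c,\qquad v_0^2=c'D\Gamma^{-1}D'c .
$$

Let the loss $\Phi$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. The local maximum risk of an estimate $T$ of $c'\theta$ is

$$
\mathcal R_K(T)=\sup_{\|h\|_\Gamma\le K}\mathbb E_h\,\Phi\big(\{T-c'\theta(\gamma_0+h)\}/v_0\big).
$$

**Theorem 3.2.** *Let Assumptions 1–5 hold.*

*(i) The estimate $\hat\theta$ is adaptive:*

$$
c'(\hat\theta-\theta_0)=c'D\mathcal H^{-1}\Delta+o_p(v),\qquad c'\hat Vc/v^2\overset{p}\longrightarrow1 .
$$

*(ii) Suppose that case (b) holds, or that case (a) holds with*

$$
\sup_{\|a\|_\Gamma=\|h\|_\Gamma=1}\mathbb E\|G_aZh\|^2\to0. \tag{3.2}
$$

*Then $c'(\hat\theta-\theta_0)/(c'\hat Vc)^{1/2}\overset{d}\longrightarrow N(0,1)$. Moreover, for every sequence of estimates $T$, which may depend on $f$,*

$$
\liminf_{K\to\infty}\ \liminf_{n\to\infty}\ \{\mathcal R_K(T)-\mathcal R_K(c'\hat\theta)\}\ge0 .
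$$

The left side of (3.2) is at most $\kappa^2$. By Minkowski's inequality it is also at most $n\ell\sup_{\|a\|_\Gamma=1}\|G_a\|_R^2$. Some such condition is needed for normality. A Gaussian random walk is a case of (1.1) covered by part (i), and its $t$-ratio has a Dickey–Fuller limit.

To compare with Gupta (2023), let $R=(W_1y,\ldots,W_py)$ and fix $\sigma_0$. Suppose that $\|W_j\|$, $\|S\|$, $\|S^{-1}\|$ and the elements of $X$ and $\mathbb ER$ are uniformly bounded. Suppose also that the eigenvalues of $n^{-1}\mathbb E(\varepsilon,R,X,\mathbf 1)'(\varepsilon,R,X,\mathbf 1)$ are bounded and bounded away from zero. Then $\ell+\kappa^2=O(d/n)$.

Any estimate with $\|\tilde\theta-\theta_0\|^2=O_p(d/n)$ now satisfies Assumption 3 with $r^2=d$. This is the rate obtained by Gupta and Robinson (2015) for IV with $O(d)$ strong instruments. Hence $\delta\to0$ as soon as

$$
(p+k)^4/n\to0,
$$

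whatever the number of neighbours. The theorem of Gupta (2023) for sparse weights requires, among other things, $p^5k^2+p^3k^4=o(n)$, and its target is the Gaussian PMLE.

For undirected networks, instruments can be dispensed with in case (b). Let the $W_j$ be symmetric and $S$ positive definite. Then $G_h$ has real eigenvalues, so $P\ge0$. For Gaussian $f$ we get $\mathcal I=P+\Gamma\ge\Gamma$, so Assumption 5 holds for every $f$. On the set where $S(\lambda)$ is positive definite, $\log\det(I_n+G_h)\le\operatorname{tr}G_h$. The Gaussian log likelihood ratio is therefore at most $h'(t-Z'\varepsilon)-\|Zh\|^2/2$. By Lemma B.2, the PMLE over this set satisfies Assumption 3 with $r^2=d$.

### 3.2 The first-order model on an arbitrary network

**Assumption 6.** $p=1$, and $W=W_1$ has nonnegative elements, zero diagonal and row sums at most one. For a fixed $\bar\lambda\in(0,1)$, $|\lambda_0|\le\bar\lambda$. The quantities $k\ge0$, $\beta_0$, $\mu_0$ and $\sigma_0$ are fixed. $W$ and $\bar X=(X,\mathbf 1)$ are nonstochastic, $\bar X$ has bounded elements, and $\underline\eta(\bar X'\bar X/n)\ge c_0$.

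Nothing is assumed about column sums, degrees or symmetry, and $\beta_0=0$ is allowed. Let $M=I_n-\bar X(\bar X'\bar X)^{-1}\bar X'$, $G=WS^{-1}$, $\bar g=\operatorname{tr}G/n$ and

$$
\bar G=G-\bar gI_n,\qquad q=\sigma_0^{-1}MG(X\beta_0+\mu_0\mathbf 1),\qquad N=\|M\bar G\|_F^2+\|q\|^2 .
$$

The number $N$ is the effective sample size for $\lambda$. Its sample counterpart $\hat N$ is the residual sum of squares from regressing $Wy/\tilde\sigma$ on $(e,\bar X)$.

**Theorem 3.3.** *Let Assumptions 1 and 6 hold, with*

$$
N\to\infty,\qquad \|\bar G\|_F^2=O(N). \tag{3.3}
$$

*Let $\tilde\theta$ be the Gaussian PMLE over $|\lambda|\le\bar\lambda$, and take $L=\lceil\log(2+\hat N)\rceil$. Then $\tilde\lambda-\lambda_0=O_p(N^{-1/2})$, and the conclusions of Theorem 3.2(i) hold. If in addition $\|\bar G\|^2=o(N)$ or $n=o(N^2)$, the conclusions of Theorem 3.2(ii) hold.*

The second condition in (3.3) says that the regressors do not absorb almost all the variation in the spatial lag. It is automatic if $\|\bar G\|^2=O(N)$ or $N\ge c_0n$.

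The PMLE involves a one-dimensional search. It can be replaced by any closed-form estimate that satisfies Assumption 3 with bounded $r$. Its role is to show that a starting value always exists, without global identification conditions such as those in Lee (2004). Martellosio (2022) proves identification from two moments for a fixed $W$ with a positive and a negative eigenvalue. Lemma B.6 gives a quantitative statement that is uniform over all networks in Assumption 6.

For sparse networks the conditions are easy to check. Let $\Pi$ be the coordinate projection onto the columns of $W$ whose sums are below a fixed constant. Then $\|W\Pi\|$ and $\|S\Pi\|$ are bounded, and

$$
M\bar GS\Pi=M\{(1+\lambda_0\bar g)W-\bar gI_n\}\Pi .
$$

Since $W$ has zero diagonal and $I_n-M$ has fixed rank, $N\ge c_0\|W\Pi\|_F^2-C$. All conclusions of Theorem 3.3 therefore hold if $\|W\Pi\|_F^2\ge c_0n$, whatever the remaining columns are. For example, $W$ may be the average of a ring lattice and any row-stochastic matrix with zero diagonal, including one with column sums of order $n$.

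The gain over the PMLE is explicit for symmetric circulant $W$, the type of matrix in the sparse simulations of Gupta (2023). The asymptotic precisions of $\hat\lambda$ and of the PMLE are then

$$
(J+1)\|\bar G\|_F^2+J\|q\|^2\qquad\text{and}\qquad 2\|\bar G\|_F^2+\|q\|^2,
$$

respectively. Their ratio lies between $(J+1)/2$ and $J$. For Laplace errors $J=2$. For gamma errors with shape $s>2$, $J=s/(s-2)$, so the gain is unbounded.

## 4 Computation in large samples

The only expensive quantities in (2.4) are the traces (2.2). Random trace estimates go back to Hutchinson (1990). They were used for SAR determinants by Barry and Pace (1999) and for Gaussian process scores by Stein, Chen and Anitescu (2013).

Let $\chi_1,\ldots,\chi_B$ be independent vectors of independent random signs, drawn independently of $y$. In $t(\tilde\gamma)$ and $P(\tilde\gamma)$, replace each trace $\operatorname{tr}F$ by $B^{-1}\sum_s\chi_s'F\chi_s$, and symmetrize the resulting matrix.

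**Theorem 4.1.** *Let $B\to\infty$, however slowly, and in case (a) let $r$ be bounded. Then Theorems 3.2 and 3.3 remain true after this replacement.*

The modified step requires the solution of $B(p+1)$ linear systems with matrix $S(\tilde\lambda)$. If $\|\sum_j\tilde\lambda_jW_j\|_R\le\bar\lambda<1$, then $O(\log n)$ terms of a Neumann series solve each system to any accuracy polynomial in $1/n$. The spline system is banded. For fixed $d$, the step thus takes $O(B(n+E)\log n)$ operations, where $E$ is the number of nonzero weights.

## Appendix A. Proofs of theorems

Newton steps are equivariant under nonstochastic linear changes of coordinates. In both appendices we therefore take $\Gamma=I_d$.

Let $\iota$ satisfy $Z\iota=\mathbf 1$, so that $\|\iota\|=\|\gamma_0\|=n^{1/2}$. Let $\tau(h)$ be $\sigma_0$ times the first of the original coordinates of $h$. The zero diagonals give $\tau(h)=\operatorname{tr}(G_hS)/n$. Hence

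$$
|\tau(h)|\le Cn^{-1/2}\|h\|,\qquad \theta(\gamma_0+h)-\theta_0=\frac{Dh}{1+\tau(h)},\qquad D\iota=D\gamma_0=0. \tag{A.1}
$$

We write $\mathbb E_i$ for integration over $\varepsilon_i$ alone, and $O_p^*(x)$ for $O_p(L^mx)$ with some fixed $m$. Put $\|\phi\|_*^2=\mathbb E(1+\varepsilon_1^2)\phi(\varepsilon_1)^2$ and $w_+=\sum_iw_i$, and note that $t=\sum_ig_{ii}$. Define

$$
U(\phi)=\sum_i\phi(\varepsilon_i)z_i-w_+\int\phi f-t\int x\phi f .
$$

Since $\int\psi f=0$ and $\int x\psi f=1$, we have $\Delta=-U(\psi)$.

**Proof of Theorem 3.1.** Write $G=G_h$, $s_i=w_i'h$ and $u_i=G_{ii}$. Put $\ell_i=\mathbb E(z_i'h)^2=\mathbb Es_i^2+u_i^2$. We use only that

$$
\sum_i\ell_i=O(1),\qquad \max_i\ell_i\to0,\qquad \operatorname{spr}(G)\to0. \tag{A.2}
$$

Note that $\mathbb Es_i^4\le C\ell_i^2$.

For $|u|\le1/2$, let $Q(s,u)\in L^2(\mathbb R)$ be the function $x\mapsto\{(1+u)f((1+u)x+s)\}^{1/2}$. Under Assumption 1, $f^{1/2}$ is absolutely continuous with derivative $-\psi f^{1/2}/2$. Translations and dilations act continuously on $L^2$, so $Q$ is continuously differentiable, and $\|\partial Q/\partial s\|_2$ is bounded. Define

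$$
\mathsf R(s,u)=Q(s,u)-f^{1/2}+\tfrac12\{s\psi+u(x\psi-1)\}f^{1/2}.
$$

There is then a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that

$$
\begin{aligned}
\|\mathsf R(s,u)\|_2&\le(|s|+|u|)\,\varpi(|s|+|u|),\\
\|\mathsf R(s,u)-\mathsf R(s^*,u)\|_2&\le|s-s^*|\,\varpi(|s|+|s^*|+|u|).
\end{aligned}
$$

The Cauchy–Schwarz inequality, bounded convergence and (A.2) give

$$
\sum_i\mathbb E\|\mathsf R(s_i,u_i)\|_2^2+\sum_{i\ne j}\mathbb E\|\mathsf R(s_i,u_i)-\mathsf R(s_i-G_{ij}\varepsilon_j,u_i)\|_2^2\to0. \tag{A.3}
$$

Write $Q(s_i,u_i)(\varepsilon_i)/f^{1/2}(\varepsilon_i)=1+Y_i$, where $Y_i=\xi_i/2+\varrho_i$ and

$$
\xi_i=-s_i\psi(\varepsilon_i)-u_i\{\varepsilon_i\psi(\varepsilon_i)-1\},\qquad \varrho_i=\mathsf R(s_i,u_i)(\varepsilon_i)/f^{1/2}(\varepsilon_i).
$$

Then $\sum_i\xi_i=h'\Delta$, and $V:=\sum_i\mathbb E_i\xi_i^2=\sum_i(s_i,u_i)\mathcal J(s_i,u_i)'$ is $O_p(1)$.

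Because $s_i$ does not involve $\varepsilon_i$, (A.3) and Lemma B.1 show that $\sum_i\varrho_i^2$ and $\sum_i(\varrho_i-\mathbb E_i\varrho_i)$ are $o_p(1)$. Both $Q$ and $f^{1/2}$ have unit norm, so

$$
\sum_i\mathbb E_i\varrho_i=\sum_i\mathbb E_iY_i=-\tfrac12\sum_i\|Q(s_i,u_i)-f^{1/2}\|_2^2=-V/8+o_p(1).
$$

Next we show that $\sum_i\xi_i^2=V+o_p(1)$ and $\max_i|\xi_i|=o_p(1)$. Truncate the functions $\psi$ and $x\psi-1$ at a fixed level, obtaining $\bar\xi_i$. By the choice of level, $\sum_i\mathbb E(\xi_i-\bar\xi_i)^2$ can be made arbitrarily small, uniformly in $n$. For the truncated variables, $\sum_i\mathbb E\bar\xi_i^4\le C\sum_i\ell_i^2\to0$. Lemma B.1 bounds the second moment of $\sum_i(\bar\xi_i^2-\mathbb E_i\bar\xi_i^2)$ by $C\sum_i\ell_i^2+C\sum_{i\ne j}G_{ij}^2\ell_i\to0$. Both claims follow.

Expanding the logarithm now gives $2\sum_i\log(1+Y_i)=h'\Delta-V/2+o_p(1)$. The log likelihood ratio is this sum plus

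$$
\log\det(I_n+G)-\sum_i\log(1+u_i)=-\tfrac12\sum_{i\ne j}G_{ij}G_{ji}+o(1),
$$

where we used Lemma B.3(i). This proves the expansion. By Lemma B.2(i), the log likelihood ratio is tight under $\mathbb P_0$.

Under $\mathbb P_h$ the errors are $\varepsilon^*=Z(\gamma_0+h)$, and $Zh=G^*\varepsilon^*+m_h-G^*m_h$ with $G^*=G(I_n+G)^{-1}$. By Lemma B.3(i), $\|(I_n+G)^{-1}\|$ is bounded. Hence (A.2) also holds with the two parameter values interchanged. The log likelihood ratio is thus tight under both laws, which gives mutual contiguity. ∎

**Proof of Theorem 3.2.** Put $a=D'c$ and scale $c$ so that $\|a\|=v_0=1$. The norms of $Z'Z$, $\sum_iw_iw_i'$ and $\mathcal H$ are $O_p(1)$. This follows from Markov's inequality in case (a) and from Lemma B.2(iii) in case (b). With Assumption 5, both $v$ and $1/v$ are $O_p(1)$. We use repeatedly that $r^2dn^{-1/2}\le\delta$.

*(i) Step 1: the starting value.* By Assumption 3 there is an $h^*$ with $Dh^*=\tilde\theta-\theta_0$ and $\|h^*\|=O_p(r)$. By (A.1), the point $\gamma^*=\gamma_0+h^*/(1-\tau(h^*))$ satisfies $\theta(\gamma^*)=\tilde\theta$.

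Since $\|Z\gamma^*-\varepsilon\|=O_p(r)$, the elements of $Z\gamma^*$ have sample mean $\bar e=O_p(rn^{-1/2})$ and standard deviation $\bar s=1+O_p(rn^{-1/2})$. As $\tilde\gamma=(\gamma^*-\bar e\iota)/\bar s$, the vector $\tilde h=\tilde\gamma-\gamma_0$ has norm $O_p(r)$. Lemma B.4 therefore applies. Let $\psi_L$ and $\mathcal J_L$ be as in that lemma, and let $\mathcal H_L$ be $\mathcal H$ with $\mathcal J_L$ in place of $\mathcal J$.

*Step 2: the Hessian.* Let $\Xi(\gamma)=t(\gamma)-\sum_i\hat\psi(z_i'\gamma)z_i$ and $H(\gamma)=-\partial\Xi(\gamma)/\partial\gamma'$, holding $\hat\psi$ fixed. By Lemmas B.2(ii) and B.3(ii), uniformly over $\|h\|\le\|\tilde h\|$,

$$
\|H(\gamma_0+h)-H(\gamma_0)\|\le C\rho\|h\|+\|\hat\psi''\|_\infty\|Zh\|\Big(\sum_i\|z_i\|^4\Big)^{1/2}=O_p^*(\delta/r).
$$

Replacing $\hat\psi'$ by $\psi_L'$ changes $H(\gamma_0)$ by $O_p^*(rn^{-1/2})$. Also

$$
P+\sum_i\mathbb E_i\{\psi_L'(\varepsilon_i)z_iz_i'\}=\mathcal H_L .
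$$

Lemma B.2(ii) then yields

$$
\|\tilde H-\mathcal H_L\|=O_p^*(\delta/r). \tag{A.4}
$$

Since $\mathcal J_L\to\mathcal J$, we have $\|\mathcal H_L-\mathcal H\|=o_p(1)$. So $\|\mathcal H_L^{-1}\|$ and $\|\tilde H^{-1}\|$ are $O_p(1)$. Integrating $H$ along the segment from $\gamma_0$ to $\tilde\gamma$ gives

$$
\tilde H(\hat\gamma-\gamma_0)=\tilde H\tilde h+\Xi(\tilde\gamma)=\Xi(\gamma_0)+O_p^*(\delta). \tag{A.5}
$$

*Step 3: the effect of estimating the score.* Put $\pi=\int(1,x)'(\hat\psi-\psi_L)f$, which is $O_p^*(rn^{-1/2})$. Because $\int\psi_Lf=0$ and $\int x\psi_Lf=1$,

$$
\Xi(\gamma_0)=-U(\psi_L)-U(\hat\psi-\psi_L)-(w_+,t)\pi .
$$

Applying Lemma B.2(i) to each basis function gives $\|U(\hat\psi-\psi_L)\|=O_p^*(rd^{1/2}n^{-1/2})=O_p^*(\delta)$.

The last term need not be small. However, $(w_i,g_{ii})'(\iota,\gamma_0)=I_2$ for all $i$, and $g_{ij}'(\iota,\gamma_0)=0$ for $i\ne j$. This gives the exact identity

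$$
\mathcal H_L(\iota,\gamma_0)=(w_+,t)\,\mathcal J_L .
$$

Hence $(w_+,t)\pi=\mathcal H_L\nu$, where $\nu=(\iota,\gamma_0)\mathcal J_L^{-1}\pi$ satisfies $\|\nu\|=O_p^*(r)$ and $D\nu=0$. Using (A.4), (A.5) and $\|U(\psi_L)\|=O_p(d^{1/2})$, we obtain

$$
\hat\gamma-\gamma_0=-\mathcal H_L^{-1}U(\psi_L)-\nu+O_p^*(\delta). \tag{A.6}
$$

*Step 4: conclusion.* We claim that

$$
a'(\hat\gamma-\gamma_0)=a'\mathcal H^{-1}\Delta+o_p(1). \tag{A.7}
$$

In case (a) this follows from (A.6), because $a'\nu=0$ and $\mathbb E\|U(\psi_L-\psi)\|^2\le Cd\|\psi_L-\psi\|_*^2\to0$.

In case (b), put $\mathcal I_L=\mathbb E\mathcal H_L$. By Lemma B.2(iii), replacing $\mathcal H_L$ by $\mathcal I_L$ in (A.6), and $\mathcal H$ by $\mathcal I$ in (A.7), causes errors of order $O_p(d^{3/2}\kappa)=o_p(1)$. The vectors $\mathcal I_L^{-1}a$ and $\mathcal I^{-1}a$ are nonstochastic and bounded, and their difference tends to zero. Lemma B.2(i) now gives (A.7).

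By (A.1) and (A.6), $\tau(\hat\gamma-\gamma_0)=O_p^*(rn^{-1/2})=o_p(1)$. Since the right side of (A.7) is $O_p(1)$, the first assertion follows. For the second, the vector $\tilde a=\tilde D'c$ satisfies

$$
\tilde a'h=\frac{a'h-c'(\tilde\theta-\theta_0)\tau(h)}{1+\tau(\tilde h)},\qquad\text{so}\qquad \|\tilde a-a\|=O_p(rn^{-1/2}). \tag{A.8}
$$

Thus $c'\hat Vc=\tilde a'\tilde H^{-1}\tilde a=v^2+o_p(1)$.

*(ii)* We deduce mixed normality from Theorem 3.1, by the method in Le Cam and Yang (2000, Chapter 6).

Consider case (a), fix $h$, and regard $\mathcal H=\mathcal H(\varepsilon)$ as a function of the errors. Replacing $\varepsilon$ by $\varepsilon+Zh$ changes the vector $(w_i'u)_{i\le n}$ by $G_u^oZh$. For unit $u\in\mathbb R^d$, (3.2) gives

$$
\|G_u^oZh\|\le\|G_uZh\|+\ell^{1/2}\|Zh\|=o_p(1).
$$

So $\mathcal H(Z(\gamma_0+h))-\mathcal H(Z\gamma_0)=o_p(1)$ under $\mathbb P_0$, and by contiguity under $\mathbb P_h$. But $Z(\gamma_0+h)$ has the same law under $\mathbb P_h$ as $Z\gamma_0$ has under $\mathbb P_0$. Hence $\mathcal H(Z\gamma_0)$ has the same limit laws under both.

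Take a subsequence along which $(\Delta,\mathcal H)$ converges in law to $(\Delta_*,\mathcal H_*)$. Le Cam's third lemma gives

$$
\mathbb E\{\exp(h'\Delta_*-h'\mathcal H_*h/2)\mid\mathcal H_*\}=1\quad\text{for all }h .
$$

So $\Delta_*$ is conditionally $N(0,\mathcal H_*)$. The same lemma shows that, for bounded sequences $h$, the limit of $(\Delta-\mathcal Hh,\mathcal H)$ under $\mathbb P_h$ is again $(\Delta_*,\mathcal H_*)$.

In case (b), apply this argument to the two-parameter family $x_1h+x_2\mathcal I^{-1}a$. Its information has nonrandom subsequential limits by Lemma B.2(iii), and these are the same under contiguous laws.

Together with part (i), this proves asymptotic normality. With (A.1) it also shows that $\mathcal R_K(c'\hat\theta)-\mathbb E\Phi(v\mathsf N)\to0$ for each $K$, where $\mathsf N$ is an independent standard normal variable.

For the lower bound we use the local asymptotic minimax theorem (Jeganathan, 1983; Le Cam and Yang, 2000, Section 6.6). In a locally asymptotically mixed normal family with almost surely positive definite information $\mathcal H_*$, it states that any estimates $T$ satisfy

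$$
\lim_{K\to\infty}\liminf_n\sup_{\|h\|\le K}\mathbb E_h\Phi(T-a'h)\ge\mathbb E\Phi\big((a'\mathcal H_*^{-1}a)^{1/2}\mathsf N\big).
$$

If our claim failed, there would be an $\epsilon>0$ and a subsequence $n_j$ with $\mathcal R_j(T)\le\mathbb E\Phi(v\mathsf N)-\epsilon$ at $n=n_j$. Pass to a further subsequence as above. By (A.1), this contradicts the quoted bound, applied to the full family in case (a) and to the family $x\mathcal I^{-1}a$ in case (b). ∎

**Proof of Theorem 3.3.** *Step 1: the design.* Under Assumption 6, $\|G\|_R$, $\|M\|_R$ and the elements of $q$ are bounded, and $\|S\|_F^2\le2n$. Put $N_1=\|\bar G\|_F^2+\|q\|^2$, so that $N\le N_1\le CN\le C^2n$. A nonstochastic change of coordinates gives

$$
Z=\big(n^{-1/2}\varepsilon,\ \ u,\ \ \bar X(\bar X'\bar X)^{-1/2}\big),\qquad u=N_1^{-1/2}(\bar G\varepsilon+q),\qquad \Gamma=I_d .
$$

Thus Assumption 2 holds, $\ell\le C/N$ and $\|G_h\|_R\le CN^{-1/2}\|h\|$. In particular $\rho\le CN^{-1/2}$. The vector $a=D'c$ that corresponds to $\lambda$ has $\|a\|^2=1/N_1$.

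*Step 2: $1/\underline\eta(Z'Z)=O_p(1)$.* The first column of $Z$ has norm $1+o_p(1)$, and its inner products with the others are $o_p(1)$. The Gram matrix of the others has trace $O_p(1)$ and determinant $\|Mu\|^2$, with $\mathbb E\|Mu\|^2=N/N_1\ge c_0$.

Write $\|Mu\|^2/\mathbb E\|Mu\|^2=\sum_i\alpha_iY_i^2$. Here the $\alpha_i\ge0$ sum to one, and each $Y_i$ is affine in $\varepsilon$ with $\mathbb EY_i^2=1$. The density $f$ is bounded, since $\int|f'|<\infty$. A linear combination of the $\varepsilon_i$ with coefficient vector of unit length therefore has density at most $\sqrt2\|f\|_\infty$ (Rudelson and Vershynin, 2015, Theorem 1.2).

For small $x>0$, use this bound if $\operatorname{var}Y_i\ge x$, and Chebyshev's inequality otherwise. In both cases $\mathbb P(|Y_i|\le x)\le Cx^{1/2}$. By Markov's inequality,

$$
\mathbb P\Big(\sum_i\alpha_iY_i^2\le x^2/2\Big)\le\mathbb P\Big(\sum_i\alpha_i1\{|Y_i|\le x\}\ge1/2\Big)\le Cx^{1/2},
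$$

which proves the claim.

*Step 3: the initial estimate.* Let $\zeta_j(h)$ be the eigenvalues of $G_h$. As $G_h$ is a linear combination of $I_n$ and $G$, they can be labelled so as to be linear in $h$. Hence $F(h)=\sum_j|\zeta_j(h)|^2\le\|h\|^2$ is a quadratic form. Lemma B.5, applied on finite nets of the unit sphere, gives

$$
\|Zh\|^2\ge F(h)-o_p(1)\|h\|^2\quad\text{uniformly in }h. \tag{A.9}
$$

The Gaussian log likelihood at $\gamma_0+h$, minus its value at $\gamma_0$, equals

$$
h'(t-Z'\varepsilon)-\tfrac12\Big\{\|Zh\|^2-F(h)+\sum_j\varphi(|1+\zeta_j(h)|)\Big\},
$$

where $\varphi(x)=x^2-1-2\log x\ge(x-1)^2$.

Let $\omega_j$ be the eigenvalues of $W$. For admissible $h$ we have $1+\zeta_j(h)=(\sigma_0/\sigma)(1-\lambda\omega_j)/(1-\lambda_0\omega_j)$. By Lemma B.6, the sum in braces is at least $c_0F(h)$, where we may take $c_0\le1/2$. By (A.9), the whole expression in braces is then at least $c_0\|Zh\|^2-o_p(1)\|h\|^2$.

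Lemma B.2(i) gives $\|t-Z'\varepsilon\|=O_p(1)$. With Step 2, the maximizer has $\|h\|=O_p(1)$. By (A.1), Assumption 3 holds with constant $r$, and $\tilde\lambda-\lambda_0=O_p(N^{-1/2})$.

*Step 4: Assumption 5.* By Step 2 and a net argument, it suffices to show that $h'\mathcal Hh\ge c_1\|Zh\|^2-o_p(1)$ for each fixed unit $h$, with $c_1>0$ not depending on $h$. Let $g$ be the vector of diagonal elements of $G_h$, and let $w=G_h^o\varepsilon+m_h$. By Lemma B.2(ii), $\|w\|^2+\|g\|^2=\|Zh\|^2+o_p(1)$.

If $f$ is Gaussian, then $\mathcal J=\operatorname{diag}(1,2)$ and $h'\mathcal Hh=\operatorname{tr}G_h^2+\|Zh\|^2+o_p(1)$. For small $x>0$, one of $\pm xh$ is admissible. Letting $x\to0$ in Lemma B.6 gives $\sum_j(\operatorname{Re}\zeta_j(h))^2\ge c_0F(h)$. Hence $\operatorname{tr}G_h^2\ge-(1-2c_0)F(h)$, and (A.9) completes this case.

If $f$ is not Gaussian, split $w=w^\parallel+w^\perp$ into components parallel and orthogonal to $g$. Then

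$$
h'\mathcal Hh\ge\operatorname{tr}\{(G_h^o)^2\}+J\|w^\perp\|^2+\underline\eta(\mathcal J)(\|w^\parallel\|^2+\|g\|^2).
$$

Since $\|G_h^o\|_R\to0$, Lemma B.5 gives $\operatorname{tr}\{(G_h^o)^2\}+\|w^\perp\|^2\ge-o_p(1)$. We may therefore take $c_1=\min\{J-1,\underline\eta(\mathcal J)\}$.

*Step 5: the choice of $L$.* We have $\delta\le CN^{-1/2}$ in case (a). So Theorem 3.2(i) holds with $L=\lceil\log N\rceil+j$ for each fixed integer $j$. With $\tilde a$ corresponding to $\lambda$,

$$
\hat N=\min\{\|Zh\|^2:\tilde a'h=1\}=1/\{\tilde a'(Z'Z)^{-1}\tilde a\}.
$$

By (A.8) and Step 2, $\log\hat N-\log N=O_p(1)$. With probability arbitrarily close to one, the data-driven $L$ is thus one of finitely many of these sequences. The conclusions of part (i) follow.

The proof of part (ii) uses the estimate only through part (i). The left side of (3.2) is at most $C\min\{n^{-1}+\|\bar G\|^2/N,\ n/N^2\}$, which completes the proof. ∎

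**Proof of Theorem 4.1.** The matrices in (2.2) at $\tilde\gamma$ are $G_u(I_n+G_{\tilde h})^{-1}$, $u\in\mathbb R^d$, and products of two of these. We have $\|(I_n+G_{\tilde h})^{-1}\|=O_p(1)$. This follows from Lemma B.3(i) in case (a), and from $\kappa r\to0$ in case (b).

Let $e_t$ and $e_P$ be the simulation errors in $t(\tilde\gamma)$ and $P(\tilde\gamma)$. They have conditional mean zero, and $\operatorname{var}(\chi_s'F\chi_s)\le2\|F\|_F^2$. Hence, uniformly in $u$,

$$
\mathbb E\{(u'e_t)^2\mid y\}=O_p(B^{-1})\|u\|^2,\qquad \|e_P\|=O_p(d\kappa B^{-1/2})=o_p(1/r).
$$

By construction, $e_P\iota=0$ and $e_P\tilde\gamma=e_t$.

By (A.6), the exact step $x=\hat\gamma-\tilde\gamma$ is the sum of a multiple of $\iota$, an $O_p^*(rn^{-1/2})$ multiple of $\tilde\gamma$, and a vector of norm $O_p(r)$. So $\|e_Px\|=o_p(1)$. The modified step differs from $x$ by

$$
(\tilde H+e_P)^{-1}(e_t-e_Px)=\tilde H^{-1}e_t+o_p(1).
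$$

This vector has norm $O_p(r)$, and its inner product with $a$ is $o_p(1)$. Thus Theorem 3.2(i) is unchanged, and the other conclusions follow from it as before. ∎

## Appendix B. Lemmas

The first lemma is a discrete form of the variance bound for Skorokhod integrals; compare Decreusefond and Halconruy (2019).

**Lemma B.1.** *Let $\xi_1,\ldots,\xi_n$ be square-integrable functions of $\varepsilon$, with values in a Euclidean space and $\mathbb E_i\xi_i=0$. For $j\ne i$, let $\xi_i^{(j)}$ be any such function that does not involve $\varepsilon_j$. Then*

$$
\mathbb E\Big\|\sum_i\xi_i\Big\|^2\le\sum_i\mathbb E\|\xi_i\|^2+\sum_{i\ne j}\mathbb E\|\xi_i-\xi_i^{(j)}\|^2 .
$$

*Proof.* The $\mathbb E_i$ are commuting orthogonal projections, so $\mathbb E\langle\xi_i,\xi_j\rangle=\mathbb E\langle\xi_i-\mathbb E_j\xi_i,\ \xi_j-\mathbb E_i\xi_j\rangle$. Now use $2\langle x,y\rangle\le\|x\|^2+\|y\|^2$ and $\mathbb E\|\xi_i-\mathbb E_j\xi_i\|^2\le\mathbb E\|\xi_i-\xi_i^{(j)}\|^2$. ∎

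In every application, $\xi_i^{(j)}$ is obtained by setting $\varepsilon_j=0$.

**Lemma B.2.** *Let Assumptions 1 and 2 hold, and let $\phi$ and $h$ be nonstochastic.*

*(i) $\mathbb E\{h'U(\phi)\}^2\le C\|\phi\|_*^2\|h\|^2$.*

*(ii) $\sum_i\mathbb E\|z_i\|^4\le Cd\ell$, and $\mathbb E\|\sum_i(1-\mathbb E_i)\{\phi(\varepsilon_i)z_iz_i'\}\|_F^2\le C\|\phi\|_\infty^2d\ell$.*

*(iii) Each of $Z'Z$, $\sum_iw_iw_i'$ and $\sum_iw_ig_{ii}'$ differs from its mean by $O_p(d\kappa)$ in Frobenius norm.*

*Proof.* (i) Apply Lemma B.1 to $\xi_i=(1-\mathbb E_i)\{\phi(\varepsilon_i)z_i'h\}$. We have $\mathbb E\xi_i^2\le2\|\phi\|_*^2\,\mathbb E(z_i'h)^2$ and $\mathbb E(\xi_i-\xi_i^{(j)})^2\le\|\phi\|_*^2(G_h)_{ij}^2$.

(ii) The vector $z_i$ is affine in independent variables with four moments. So $\mathbb E\|z_i\|^4\le C(\mathbb E\|z_i\|^2)^2$, while $\sum_i\mathbb E\|z_i\|^2=d$. Setting $\varepsilon_j=0$ changes $z_iz_i'$ by a matrix whose squared Frobenius norm has mean at most $C\ell\|g_{ij}\|^2$. Since $\sum_{i,j}\|g_{ij}\|^2\le d$, Lemma B.1 applies.

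(iii) Each element has the form $(B_1\varepsilon+m_1)'(B_2\varepsilon+m_2)$, with $\|B_s\|\le2\kappa$, $\|B_s\|_F\le1$ and $\|m_s\|\le1$. Its variance is at most $C(\|B_1'B_2\|_F^2+\|B_1'm_2\|^2+\|B_2'm_1\|^2)\le C\kappa^2$. ∎

**Lemma B.3.** *(i) If $G$ is real and $\operatorname{spr}(G)\le1/2$, then*

$$
\big|\log\det(I_n+G)-\operatorname{tr}G+\tfrac12\operatorname{tr}G^2\big|\le\operatorname{spr}(G)\|G\|_F^2,\qquad \|(I_n+G)^{-1}\|\le e^{(1+3\|G\|_F^2)/2}.
$$

*(ii) If $\rho\|h\|\le1/2$, then $\|P(\gamma_0+h)-P\|\le C\rho\|h\|$.*

*Proof.* (i) The eigenvalues satisfy $\sum_j|\zeta_j|^2\le\|G\|_F^2$, which gives the first bound. The second is a form of Carleman's inequality. Let $s_1\ge\cdots\ge s_n$ be the singular values of $I_n+G$. As $s\le e^{(s^2-1)/2}$,

$$
\det(I_n+G)/s_n=\prod_{j<n}s_j\le\exp\{\operatorname{tr}G+(1+\|G\|_F^2)/2\}.
$$

By the first bound, $\log\det(I_n+G)\ge\operatorname{tr}G-\|G\|_F^2$.

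(ii) We have $\log\det(I_n+G_h)=\sum_{j\ge1}(-1)^{j-1}\operatorname{tr}(G_h^j)/j$, and $|\operatorname{tr}G_h^j|\le\rho^{j-2}\|h\|^j$ for $j\ge2$. A symmetric multilinear form on a Euclidean space has the same norm as its associated polynomial (Banach, 1938). The Hessian of $\operatorname{tr}G_h^j$ therefore has norm at most $j(j-1)(\rho\|h\|)^{j-2}$. Sum over $j\ge3$. ∎

**Lemma B.4.** *Let Assumption 1 hold, $L\to\infty$ and $\|e-\varepsilon\|=O_p(r)$ with $r\ge1$. There is a nonstochastic linear combination $\psi_L$ of $1$, $x$ and the elements of $b(x)$ with the following properties.*

*(i) Its coefficients are bounded by a power of $L$, and those of $\hat\psi-\psi_L$ are $O_p^*(rn^{-1/2})$.*

*(ii) $\int\psi_Lf=0$, $\int x\psi_Lf=1$ and $\|\psi_L-\psi\|_*\to0$.*

*(iii) $\mathcal J_L:=\int(1,x)'(1,x)\psi_L'f+\operatorname{diag}(0,1)\to\mathcal J$.*

*Proof.* Let $\alpha$ minimize $\|\alpha'b-\psi\|_*^2+L^{-2}\|\alpha\|^2$, so that $\|\alpha\|\le CL$. Put

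$$
\psi_L=\alpha'b-\int\alpha'bf+x\Big(1-\int x\alpha'bf\Big).
$$

Integration by parts shows that $\alpha$ and $\psi_L$ are given by the formulae for $\hat\alpha$ and $\hat\psi$, with expectations under $f$ replacing sample averages.

The number of functions averaged, their suprema and their Lipschitz constants are all bounded by powers of $L$. Since $n^{-1}\sum_i|e_i-\varepsilon_i|=O_p(rn^{-1/2})$, the averages are jointly within $O_p^*(rn^{-1/2})$ of the expectations. The inverted matrices have smallest eigenvalue at least $L^{-2}$. This proves (i).

If $\phi$ is continuous with compact support, then $\sum_{|j|\le L^2}\phi(j/L)\mathsf b(Lx-j)\to\phi(x)$ uniformly. The squared coefficients sum to $O(L)$, so the penalty tends to zero. Such $\phi$ are dense for $\|\cdot\|_*$. Hence $\|\alpha'b-\psi\|_*\to0$, and (ii) follows from $\int\psi f=0$ and $\int x\psi f=1$.

For (iii), use (ii) and $\int x^j\psi_L'f=\int\psi_L(x^j\psi-jx^{j-1})f$ for $j=0,1,2$. ∎

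**Lemma B.5.** *Let Assumption 1 hold. Let $B$ and $m$ be nonstochastic, with $\|B\|_F\le1$, $\|m\|\le1$ and $\operatorname{spr}(B)\to0$. Let $\zeta_j$ be the eigenvalues of $B$, and let $\Pi_0$ be a nonstochastic orthogonal projection of rank at least $n-1$. Then*

$$
\|\Pi_0(B\varepsilon+m)\|^2\ge\sum_j|\zeta_j|^2-o_p(1).
$$

*Proof.* Choose $\eta\to0$ with $\eta>\operatorname{spr}(B)$, and let $s_j$ be the singular values of $B$. Weyl (1949) showed that $\prod_{j\le i}|\zeta_j|\le\prod_{j\le i}s_j$ for all $i$, when both sequences are in decreasing order. Hence $\sum_j\log_+(|\zeta_j|/x)\le\sum_j\log_+(s_j/x)$ for $x>0$.

We have $s^2=4\int_0^\infty x\log_+(s/x)\,dx$, and at most $1/\eta$ of the $s_j^2$ exceed $\eta$. Therefore

$$
\sum_j|\zeta_j|^2\le4\sum_j\int_0^\eta x\log_+(s_j/x)\,dx\le\sum_{s_j^2\le\eta}s_j^2+O\big(\eta\log(1/\eta)\big).
$$

Let $\Pi$ project onto the intersection of the range of $\Pi_0$ with the span of the left singular vectors for which $s_j^2\le\eta$. Then $\|\Pi B\|^2\le\eta$ and $\|\Pi B\|_F^2\ge\sum_{s_j^2\le\eta}s_j^2-\eta$. The variable $\|\Pi(B\varepsilon+m)\|^2$ is at most $\|\Pi_0(B\varepsilon+m)\|^2$. Its mean is at least $\|\Pi B\|_F^2$ and its variance is at most $C\eta$. ∎

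The last lemma is the identification inequality. The use of Pringsheim's theorem on nonnegative power sums follows Friedland (1978).

**Lemma B.6.** *For each $\bar\lambda\in(0,1)$ there is a $c_0>0$ with the following property. Let $W$ be a nonnegative square matrix of any order, with zero diagonal, row sums at most one and eigenvalues $\omega_j$. Let $|\lambda|,|\lambda_0|\le\bar\lambda$, $s>0$ and $\nu_j=s(1-\lambda\omega_j)/(1-\lambda_0\omega_j)$. Then*

$$
\sum_j(|\nu_j|-1)^2\ge c_0\sum_j|\nu_j-1|^2 .
$$

*Proof.* We use that $|\omega_j|\le1$, $\sum_j\omega_j=0$ and $\sum_j\omega_j^m=\operatorname{tr}W^m\ge0$ for all $m\ge2$. Put $T=\sum_j|\omega_j|^2$ and

$$
\Psi(\omega)=\int_0^1\frac{\omega\,dx}{1-\{\lambda+x(\lambda_0-\lambda)\}\omega}.
$$

Then $\Psi(\omega)=\omega+O(|\omega|^2)$ uniformly on the unit disc, and $\log\nu_j=\log s+(\lambda_0-\lambda)\Psi(\omega_j)$. We first prove that

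$$
\sum_j\{\operatorname{Re}\Psi(\omega_j)-a\}^2\ge c_0T\quad\text{for all real }a. \tag{B.1}
$$

Suppose instead that the left side is $o(T)$ along a sequence of matrices and parameters with $T>0$. Since $T$ is at most the order of $W$, the $a$ are bounded. Pass to a subsequence along which $\lambda$, $\lambda_0$ and $a$ converge, and the probability measures $T^{-1}\sum_j|\omega_j|^2\delta_{\omega_j}$ converge weakly to some $\mathsf m$. Then $\mathsf m$ is supported on the limiting level set

$$
\mathcal A=\{\omega:|\omega|\le1,\ \operatorname{Re}\Psi(\omega)=a\}.
$$

The set $\mathcal A$ lies on a circle or line that is symmetric about the real axis. If $\lambda\ne\lambda_0$ in the limit, this curve is a level set of $|1-\lambda\omega|/|1-\lambda_0\omega|$. Otherwise it is the preimage of a vertical line under $\omega/(1-\lambda\omega)$. In either case it meets the extended real axis at $1/x$, for some $x$ between $\lambda$ and $\lambda_0$, and this point is outside the closed unit disc. So $\mathcal A$ is an arc, possibly a single point, with exactly one real point $x_0$. The modulus increases strictly along it in both directions from $x_0$.

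Let $R$ be the largest modulus in the support of $\mathsf m$, and suppose $R>0$. Consider the complex measure $d\mathsf m_1=\omega^3|\omega|^{-2}d\mathsf m$, whose density is continuous when set to zero at the origin. Its moments $\int\omega^md\mathsf m_1=\lim T^{-1}\sum_j\omega_j^{m+3}$ are nonnegative. For $|z|>R$ its Cauchy transform is

$$
\int\frac{d\mathsf m_1(\omega)}{z-\omega}=\sum_{m\ge0}z^{-m-1}\int\omega^md\mathsf m_1 .
$$

Suppose the series converged for $|z|>R'$, with $0<R'<R$. Its sum would agree with the transform on the connected set $\{|z|>R'\}\setminus\mathcal A$, and hence almost everywhere on $\{|z|>R'\}$. A measure is a constant multiple of the distributional $\bar\partial$-derivative of its Cauchy transform. So $\mathsf m_1$ would vanish on $\{|z|>R'\}$, contrary to the definition of $R$.

The series in $1/z$ therefore has radius of convergence $1/R$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. So $R$ lies in the support of $\mathsf m$. This forces $x_0=R$ and $\mathsf m=\delta_{x_0}$. The same conclusion is immediate if $R=0$. Two cases remain.

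If $x_0>0$, then $0\notin\mathcal A$. The summands in (B.1) are thus bounded away from zero near the origin, so only $o(T)$ eigenvalues lie there. Since $\mathsf m=\delta_{x_0}$, only $o(T)$ further eigenvalues lie outside the disc $|\omega-x_0|<x_0/2$, while at least $T-o(T)$ lie inside it. This contradicts $\sum_j\omega_j=0$.

If $x_0=0$, then $\sum_j|\omega_j|^4=o(T)$, and so $\sum_j(\operatorname{Re}\omega_j-a)^2=o(T)$. But this sum is at least $\sum_j(\operatorname{Re}\omega_j)^2=(T+\operatorname{tr}W^2)/2\ge T/2$. This contradiction proves (B.1).

By (B.1),

$$
\sum_j(\operatorname{Im}\log\nu_j)^2\le C(\lambda-\lambda_0)^2T\le C\sum_j(\log|\nu_j|)^2 .
$$

Put $b_0=(1-\bar\lambda)/(1+\bar\lambda)$, so that $b_0\le|\nu_j|/s\le1/b_0$. If $b_0/2\le s\le2/b_0$, then $|\nu_j-1|\le C|\log\nu_j|$ and $\big|\log|\nu_j|\big|\le C\big||\nu_j|-1\big|$, and the lemma follows. Otherwise each $|\nu_j|$ is at most $1/2$ or at least $2$, and then $|\nu_j-1|\le3\big||\nu_j|-1\big|$. ∎
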